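\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Private Bayesian Persuasion Beyond $1-1/e$:\\ The Optimal Trade-off between Revenue and Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study private Bayesian persuasion, in which an informed sender sends a private signal to each of $n$ agents and her revenue is a monotone submodular function of the set of agents that adopt her product. Babichenko and Barman gave a $(1-1/e-\eps)$-approximation for two states of nature and showed that the constant $1-1/e$ cannot be raised. Later work reached $1-1/e$ for two states, and $1-1/e$ up to an additive error for many states.

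We show that the best ratio achievable in polynomial time from value queries is $1-1/e+\Theta(\sqrt{\log n/n})$. More generally, for any number of states and every $\eps\in(0,1/e]$, a randomized algorithm finds a policy with ratio $1-1/e+\eps$ in time $2^{O(\eps^2n)}$ times a polynomial. Even with two states, $2^{\Omega(\eps^2n)}$ queries are necessary once $\eps\ge20\sqrt{\ln n/n}$. The algorithm extends to agents with many ordered actions, and a deterministic variant attains $1-1/e+\Omega(1/\sqrt n)$ in polynomial time. Our main tool is a greedy procedure with randomly discounted prices.
\end{abstract}

\section{Introduction}

A firm that launches a product usually knows more about it than its potential customers do, and online advertising lets it tell each of them something different. When adoption spreads through a social network, the standard diffusion models make the value of a set of initial adopters a monotone submodular function of that set~\cite{KKT}. The firm must then decide what to disclose, and to whom, in order to maximize a submodular objective.

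\emph{Private Bayesian persuasion}~\cite{AB} models this decision. A \emph{sender} commits to a policy that maps the state of nature to one private signal for each of $n$ \emph{agents}. Every agent updates her belief and takes the action that is best for her. The sender's revenue depends on the resulting profile of actions.

For two states, two actions per agent and a monotone submodular utility, Babichenko and Barman~\cite{BB} compute a $(1-1/e-\eps)$-approximate policy from value queries. They also show that beating $1-1/e$ by a constant is NP-hard. Dughmi and Xu~\cite{DX} obtain the ratio $1-1/e$ for two states by signaling independently. For many states they obtain revenue $(1-1/e)\OPT-\eps$ in time polynomial in $1/\eps$, when utilities lie in $[0,1]$.

These results fix the leading constant. They leave two questions open: By how much can an efficient algorithm exceed $1-1/e$ with $n$ agents? And how much computation does a given increase in revenue require? We answer both up to constant factors, in the excess ratio and in the exponent of the running time respectively.

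\medskip\noindent
{\bf Our Results and Techniques:}
We give a randomized algorithm with ratio $1-1/e+\eps$ and running time $2^{O(\eps^2n)}$ times a polynomial (Theorem~\ref{thm:alg}). It allows any number of states and state-dependent utilities. There is no additive loss, and the incentive constraints hold exactly. It also handles agents who choose among several ordered actions, such as quantities to buy. In that case $n$ is replaced by the total number of nonzero actions.

Conversely, for $L\ge\ln n$, no algorithm that makes $e^L$ value queries has ratio above $1-1/e+10\sqrt{L/n}$ (Theorem~\ref{thm:hard}). This holds unconditionally, in the original two-state model of~\cite{BB}. The optimal polynomial-time ratio is therefore
\[
1-\frac1e+\Theta\left(\sqrt{\frac{\log n}{n}}\right),
\]
where the hidden constant depends on the degree of the polynomial. The two bounds continue to match over the whole range from polynomial time to exhaustive search. For comparison, independent signaling cannot guarantee more than $1-1/e+O(1/n)$, even for the utility $\min\{|S|,1\}$.

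By duality, it suffices to approximately maximize a submodular function minus a sum of prices. We do this greedily, after giving a discount of $\eta$ to a random set of elements. Suppose that each element of an optimal set is discounted with probability $\eta$. A coupling argument shows that greedy then performs as if \emph{all} of them were cheaper by a factor $1-\eta$. The optimal set is unknown, but a distribution that depends only on the prices imitates this ideal one at a cost of $e^{O(\eta^2n)}$ repetitions.

We also give a deterministic algorithm, with polynomial-time ratio $1-1/e+c/\sqrt n$ for any constant $c$ (Theorem~\ref{thm:det}). We do not know whether the remaining factor $\sqrt{\log n}$ can be obtained deterministically in polynomial time. We also do not determine the best constant in the exponent $\Theta(\eps^2n)$.

\subsection{Additional Related Work}

Bayesian persuasion was introduced by Kamenica and Gentzkow~\cite{KG}. Dughmi and Xu~\cite{DX} showed that exact private persuasion is equivalent to maximizing the sender's utility plus an additive function. Castiglioni et al.~\cite{CMCG,CMG} extended the $1-1/e$ guarantee, with additive error, to online persuasion and to agents who report types. The first of these papers runs the ellipsoid method with an approximate separation oracle, a technique that also appears in~\cite{CV}. Our Lemma~\ref{lem:red} is a routine version of these reductions.

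For a monotone submodular function minus prices, the coefficient $1-1/e$ was obtained in a line of work that includes~\cite{SVW,Fel,HFWK}. The greedy rule that we perturb is the return-on-investment rule of Jin et al.~\cite{Jin}. Combining their guarantee with Lemma~\ref{lem:red} already gives essentially the ratio $1-1/e$ for many states. Our contribution is the optimal term beyond it. Our coupling is in the spirit of the analysis of \textsc{Ranking} in~\cite{DJK}. Paying for a lucky sample by repetition is familiar from monotone local search~\cite{FGLS}, and growing several greedy solutions together from~\cite{FHK}.

Under a cardinality constraint $k$, Nemhauser and Wolsey~\cite{NW} determined the best ratio for fixed $k$ and a given polynomial number of queries. The case $k=\Theta(n)$ is studied in~\cite{FSS}. Our hard instance follows the hidden-set and hidden-partition method of~\cite{NW,MSV,Von}. The closest quantitative bound that we know is due to Li, Liu and Vondr\'ak~\cite{LLV}, who rule out the ratio $1-1/e+\Omega(n^{-1/4})$ under a cardinality constraint. Reaching $\sqrt{\log n/n}$ requires a sharper construction.

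\section{Notations and Preliminaries}\label{sec:pre}

There are $n$ agents and a finite set $\Omega$ of states, with a common prior $\lambda$ of full support. Agent $i$ chooses an action $a\in\{0,\dots,d_i\}$, where $d_i\ge1$, and receives utility $u_i(\omega,a)$ in state $\omega$. Write $N:=\sum_id_i$, and let $\Theta$ be the set of action profiles. In the binary model $N=n$, and we identify a profile with the set of agents that play $1$.

In state $\omega$ the sender has a utility $V_\omega:\Theta\to\RR_+$. It is monotone (nondecreasing in each coordinate) and submodular:
\[
V_\omega(\theta\vee\theta')+V_\omega(\theta\wedge\theta')\le V_\omega(\theta)+V_\omega(\theta'),
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. An algorithm receives $\lambda$ and the $u_i$ explicitly, and may query values $V_\omega(\theta)$. All numbers are rational. The input size $I$ includes $N$, $|\Omega|$ and a bound on the encoding length of these values. Randomized algorithms may toss coins of rational bias.

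A policy specifies a distribution over signal profiles for each state. Each agent sees her own signal and plays a best reply, breaking ties toward the higher action. The \emph{revenue} is the sender's expected utility, and $\OPT$ is its maximum. It equals the value of the following linear program over distributions $F_\omega$ on $\Theta$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\quad&\sum_\omega\lambda_\omega\sum_\theta F_\omega(\theta)V_\omega(\theta)\\
\text{s.t.}\quad&\sum_\omega\lambda_\omega\sum_{\theta:\,\theta_i=a}F_\omega(\theta)\bigl(u_i(\omega,a)-u_i(\omega,b)\bigr)\ge0\qquad\text{for all $i$ and $a\ne b$.}
\end{aligned}
\end{equation}
Indeed, the actions induced by any policy form a feasible solution. Conversely, if a feasible solution is used to recommend actions, then every recommendation is a best reply, and tie-breaking can only increase the revenue.

For a set function $f$, write $f(i\mid S):=f(S\cup\{i\})-f(S)$; this is zero if $i\in S$. Let $f:2^E\to\RR_+$ be monotone and submodular, let the elements have prices $p_i>0$, and write $p(S):=\sum_{i\in S}p_i$. The \emph{profit} of $S$ is $f(S)-p(S)$. We call $S$ an \emph{$\alpha$-demand set} if
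\[
f(S)-p(S)\ge\alpha f(O)-p(O)\qquad\text{for every }O\subseteq E.
\]
The next lemma reduces persuasion to finding such sets.

\begin{lemma}\label{lem:red}
Let $\alpha\in(0,1]$ be rational. Given a procedure that finds $\alpha$-demand sets on at most $N$ elements, we can deterministically compute a feasible solution of~\eqref{eq:lp} of value at least $\alpha\OPT$. The time and the number of calls are polynomial in $I$ and the encoding length of $\alpha$. These bounds and feasibility hold even if the procedure returns incorrect sets.
\end{lemma}

\begin{proof}
We first show that, for any state $\omega$ and any function $\ell(\theta)=\sum_i\ell_i(\theta_i)$, one call yields a profile $\hat\theta$ with
\begin{equation}\label{eq:oracle}
V_\omega(\hat\theta)+\ell(\hat\theta)\ge\alpha V_\omega(\theta)+\ell(\theta)\qquad\text{for all }\theta\in\Theta.
\end{equation}
Let $\theta^0_i$ be the highest maximizer of $\ell_i$. Take $E:=\{(i,a):a>\theta_i^0\}$, with prices $p_{(i,a)}:=\ell_i(\theta_i^0)-\ell_i(a)>0$. For $S\subseteq E$, let $\theta(S)_i$ be the largest of $\theta^0_i$ and the actions $a$ with $(i,a)\in S$. The function $f(S):=V_\omega(\theta(S))$ is monotone. It is submodular because $\theta(S\cup T)=\theta(S)\vee\theta(T)$ and $\theta(S\cap T)\le\theta(S)\wedge\theta(T)$.

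We always have $\ell(\theta(S))\ge\ell(\theta^0)-p(S)$, with equality if $S$ has at most one pair for each agent. Replacing a profile $\theta$ by $\theta\vee\theta^0$ decreases neither $V_\omega$ nor $\ell$, and $\theta\vee\theta^0=\theta(O)$ for a set $O$ with at most one pair for each agent. Hence $\hat\theta=\theta(S)$ satisfies~\eqref{eq:oracle} whenever $S$ is an $\alpha$-demand set.

The dual of~\eqref{eq:lp} minimizes $\sum_\omega\lambda_\omega z_\omega$ subject to $y\ge0$ and
\begin{equation}\label{eq:dual}
z_\omega\ge V_\omega(\theta)+\ell_{\omega,y}(\theta)\quad\text{for all }\omega,\theta,
\qquad
\ell_{\omega,y}(\theta):=\sum_i\sum_{b\ne\theta_i}y_{i,\theta_i,b}\bigl(u_i(\omega,\theta_i)-u_i(\omega,b)\bigr).
\end{equation}
We maintain a restriction of~\eqref{eq:lp} to a list of variables $F_\omega(\theta)$. Initially the list contains, for each state, a profile of actions that are optimal for the agents in that state. The restricted program is thus feasible.

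For a threshold $T$, run the ellipsoid method on the dual constraints together with $\sum_\omega\lambda_\omega z_\omega\le T$. At a point $(z,y)$, first check this inequality and $y\ge0$. Then, for each $\omega$, compute $\hat\theta$ for $\ell=\ell_{\omega,y}$. If the corresponding constraint in~\eqref{eq:dual} is violated, return it and add $F_\omega(\hat\theta)$ to the list. If no violation is found, stop. The ellipsoid method decides emptiness of a polyhedron in polynomial time, given a separation oracle and a bound on the encoding length of each defining inequality~\cite[Chapter~6]{GLS}. So one of two things happens after polynomially many steps.
\begin{itemize}
\item We stop at a point. By~\eqref{eq:oracle}, $(z/\alpha,y/\alpha)$ is dual feasible, so $T\ge\alpha\OPT$.
\item Every point is rejected. The answers are then correct both for the empty polyhedron and for the polyhedron defined by the returned inequalities, so the latter is empty. By duality, the restricted program has value greater than $T$.
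\end{itemize}
Binary search over $0\le T\le\sum_\omega\lambda_\omega V_\omega(d_1,\dots,d_n)$ gives a restricted program of value at least $\alpha\OPT-\tau$, using time polynomial also in $\log(1/\tau)$. Both this value and $\alpha\OPT$ are rationals of polynomial length, independently of $\tau$, since~\eqref{eq:lp} has polynomially many rows. For a suitable $\tau$ of polynomial length the value is therefore at least $\alpha\OPT$. We output an optimal solution of the restricted program. Correctness of the procedure was used only to infer $T\ge\alpha\OPT$.
\end{proof}

\section{Submodular Utilities}

This section gives the randomized algorithm, its deterministic variant, and the matching lower bound.

\subsection{Approximation Algorithm for Submodular Utilities}

\begin{theorem}\label{thm:alg}
For every $\eps\in(0,1/e]$, a randomized algorithm with running time $2^{O(\eps^2N)}\poly(I)$ outputs a feasible solution of~\eqref{eq:lp} whose revenue is at least $(1-1/e+\eps)\OPT$ with probability at least $1-2^{-N}$. The hidden constants are absolute. In particular, for every constant $c$, the ratio $\min\{1,\,1-1/e+c\sqrt{\ln N/N}\}$ is achievable in polynomial time.
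\end{theorem}

\noindent
\emph{Proof outline of Theorem~\ref{thm:alg}.}
We express the profit of greedy as an integral, and bound the integrand using the marginal values of the elements of an optimal set. Lemma~\ref{lem:couple} shows that random discounts reduce each of these bounds by a factor $1-\eta$. Lemma~\ref{lem:trial} shows that the discounts can be drawn without knowing the optimal set. Lemma~\ref{lem:red} then gives the policy.

\subsubsection{Proof of Theorem~\ref{thm:alg}}

Fix a demand instance $(f,p)$ with $|E|\le N$, and a rational $\eta\in(0,1/2]$. For $B\subseteq E$, let $p_i^B:=(1-\eta)p_i$ if $i\in B$, and $p_i^B:=p_i$ otherwise.

The procedure $\textsc{Greedy}(B)$ starts with $S=\emptyset$. The \emph{level} of an element $i\notin S$ is $p_i^B/f(i\mid S)$, taken to be infinite if the denominator is zero. As long as some level is at most $1$, the procedure adds an element of minimum level, breaking ties by a fixed order.

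By submodularity, elements are added at nondecreasing levels. For $w\in(0,1]$, let $S_w$ be the set of elements added at level at most $w$. The output is $S_1$, and the selection rule gives
\begin{equation}\label{eq:level}
f(i\mid S_w)\le p_i^B/w\qquad\text{for all }i\in E.
\end{equation}
An element added at level $v$ with marginal value $\Delta$ has discounted price $v\Delta$. It contributes $\Delta$ to $f(S_w)$ exactly when $w\ge v$, and so it contributes $(1-v)\Delta$ to both sides of
\begin{equation}\label{eq:area}
f(S_1)-p^B(S_1)=\int_0^1f(S_w)\,dw.
\end{equation}
Also, monotonicity and submodularity give, for all sets $S$ and $O$,
\begin{equation}\label{eq:sub}
\min\{f(S),f(O)\}\ge f(O)-\sum_{i\in O}f(i\mid S).
\end{equation}

\begin{lemma}\label{lem:couple}
Suppose that $B$ contains elements independently, and that it contains $i$ with probability $\eta$. Then $\EE f(i\mid S_w)\le(1-\eta)p_i/w$ for every $w\in(0,1]$.
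\end{lemma}

\begin{proof}
Condition on $B\setminus\{i\}$. Let $S_w^+$ and $S_w^-$ be the sets obtained with $i\in B$ and with $i\notin B$, respectively.

If $i\in S_w^+$, then $f(i\mid S_w^+)=0$. The other run has probability $1-\eta$, and $f(i\mid S_w^-)\le p_i/w$ by~\eqref{eq:level}. This gives the bound.

If $i\notin S_w^+$, then $i$ is not selected up to level $w$ even at its discounted price. Raising that price changes none of the selections up to level $w$, so $S_w^-=S_w^+$. Applying~\eqref{eq:level} to the discounted run bounds the marginal value in both runs by $(1-\eta)p_i/w$.
\end{proof}

A \emph{trial with parameter $P>0$} places each element $i$ in $B$ independently with probability
\[
q_i:=\min\left\{\eta,\ \frac{P}{4Np_i}\right\}
\]
and runs $\textsc{Greedy}(B)$.

\begin{lemma}\label{lem:trial}
Let $\alpha:=1-1/e+\eta/8$, and let $O$ maximize $\alpha f(O)-p(O)$. If $O\neq\emptyset$ and $p(O)/2\le P\le p(O)$, then a trial returns an $\alpha$-demand set with probability at least $(\eta/30)^2e^{-8\eta^2N}$.
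\end{lemma}

\begin{proof}
Let $\nu$ be the distribution of $B$ in a trial. Let $\nu'$ be the product distribution with probability $\eta$ for each $i\in O$, and probability $q_i$ for each $i\notin O$. We first analyze $\nu'$, which is not used by the algorithm.

Put $w_0:=e^{-1-\eta/2}$ and
\[
X:=\int_{w_0}^1\min\{f(S_w),f(O)\}\,dw-\eta\,p(B).
\]
We have $X\le f(O)$. By~\eqref{eq:area}, the profit of $S_1$ at the original prices is at least $X$. Since $\sum_iq_ip_i\le P/4$, we have $\EE_{\nu'}p(B)\le(\eta+1/4)p(O)$. Together with~\eqref{eq:sub} and Lemma~\ref{lem:couple}, this gives
\[
\EE_{\nu'}X\ge(1-w_0)f(O)-\Bigl[(1-\eta)\bigl(1+\tfrac\eta2\bigr)+\eta\bigl(\eta+\tfrac14\bigr)\Bigr]p(O).
\]
The bracket equals $1-\eta/4+\eta^2/2\le1$. Moreover, $1-e^{-\eta/2}\ge\eta/2-\eta^2/8\ge7\eta/16$, so
\[
1-w_0\ge1-\frac1e+\frac{7\eta}{16e}\ge\alpha+\frac{\eta}{30}.
\]
Set $t:=(1-\alpha)f(O)+p(O)$. Comparing $O$ with the empty set shows that $p(O)\le\alpha f(O)$, so $0<t\le f(O)$. The nonnegative variable $f(O)-X$ has expectation at most $t-\eta f(O)/30\le(1-\eta/30)t$ under $\nu'$. By Markov's inequality, the event
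\[
G:=\{f(O)-X\le t\}=\{X\ge\alpha f(O)-p(O)\}
\]
satisfies $\nu'(G)\ge\eta/30$. On this event $S_1$ is an $\alpha$-demand set.

It remains to pass to $\nu$. Let $R(B):=\nu'(B)/\nu(B)$. The two distributions differ only on those $i\in O$ with $q_i=P/(4Np_i)<\eta$. Taking the product over these elements,
\[
\EE_\nu R^2=\prod_i\left(\frac{\eta^2}{q_i}+\frac{(1-\eta)^2}{1-q_i}\right)
\le\prod_i\left(1+\frac{4\eta^2Np_i}{P}\right)
\le\exp\left(\frac{4\eta^2Np(O)}{P}\right)\le e^{8\eta^2N}.
\]
The Cauchy--Schwarz inequality gives $\nu'(G)^2=(\EE_\nu[R\mathbf 1_G])^2\le\nu(G)\,\EE_\nu R^2$, which proves the lemma.
\end{proof}

We now complete the proof of the theorem. If $\eps>1/40$, we find $1$-demand sets by exhaustive search, in time $2^N\poly(I)=2^{O(\eps^2N)}\poly(I)$. Otherwise we may assume that $\eps\ge1/(40N)$, since raising $\eps$ to this value does not affect the claimed time bound. Choose $\eta$ to be the reciprocal of an integer, with $10\eps\le\eta\le20\eps$.

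A nonempty set $O$ whose largest price is $p_j$ satisfies $p_j\le p(O)\le Np_j$. So the list
\[
\mathcal P:=\{2^tp_j:\ j\in E,\ t=0,\dots,\lfloor\log_2N\rfloor\}
\]
contains a number in $[p(O)/2,p(O)]$. For each $P\in\mathcal P$, run $\lceil K(30/\eta)^2e^{8\eta^2N}\rceil$ trials. Return the most profitable of their outputs and the empty set; the latter covers the case $O=\emptyset$. By Lemma~\ref{lem:trial}, the result is a $(1-1/e+\eta/8)$-demand set except with probability $e^{-K}$.

Apply Lemma~\ref{lem:red} with a rational coefficient of length $O(1+\log N)$ between $1-1/e+\eps$ and $1-1/e+\eta/8$. For a suitable $K=\poly(I)$, all calls succeed with probability at least $1-2^{-N}$. The total time is $2^{O(\eps^2N)}\poly(I)$. \qed

\subsection{Deterministic Algorithm for Submodular Utilities}

Randomness can be removed at the price of a logarithmic factor in the exponent. We run several copies of greedy together and let them compete for the discounts.

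\begin{theorem}\label{thm:det}
For every $\eps\in(0,1/e]$, a policy with revenue at least $(1-1/e+\eps)\OPT$ can be computed deterministically in time $2^{O(\eps^2N\log N)}\poly(I)$. In particular, for every constant $c$, the ratio $\min\{1,\,1-1/e+c/\sqrt N\}$ is achievable in deterministic polynomial time.
\end{theorem}

\begin{proof}
As before, exhaustive search handles $\eps>1/300$, and otherwise we may assume that $\eps\ge1/(300N)$. Choose an integer $M\ge3$ such that $\eta:=1/M$ lies in $[50\eps,100\eps]$. Put
\[
\Lambda:=1+\eta/12,\qquad w_0:=e^{-\Lambda}\ge1/3,\qquad\alpha:=1-w_0\ge1-1/e+\eta/40,\qquad h:=\lceil8\eta^2N\rceil.
\]
By Lemma~\ref{lem:red}, applied with a short rational in $[1-1/e+\eps,\alpha]$, it suffices to find $\alpha$-demand sets.

For every $P\in\mathcal P$ and every $H\subseteq E$ with $|H|\le h$, do the following. Call $i$ \emph{cheap} if $p_i\le P/(4\eta N)$, and give each cheap element one coupon. The current price of $i$ is $(1-\eta)p_i$ while it has an unused coupon, and $p_i$ otherwise. Start with $M$ sets $S^1=\dots=S^M=H$. The level of a pair $(i,j)$ is the current price of $i$ divided by $f(i\mid S^j)$. As long as some level is at most $1$, choose a pair of minimum level, add $i$ to $S^j$, and use up the coupon of $i$ if it has one. Return the most profitable set found over all $P$ and $H$, or the empty set if that is better. There are at most $(N+1)^h$ choices of $H$, so the running time is as claimed.

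Let $O$ maximize $\alpha f(O)-p(O)$. We may assume that $O\ne\emptyset$. Consider $P\in[p(O)/2,p(O)]$, and let $C$ be the set of cheap elements of $O$. Take $H=O\setminus C$ if this set has at most $h$ elements, and otherwise let $H$ consist of any $h$ of them. In the second case $p(H)\ge hP/(4\eta N)\ge\eta\,p(O)$. So in both cases
\begin{equation}\label{eq:H}
p(H)+\eta\,p(C)\ge\eta\,p(O).
\end{equation}
Comparing $O$ with $O\setminus H$ also gives $p(H)\le\alpha\bigl(f(O)-f(O\setminus H)\bigr)\le f(H)$.

Marginal values only fall and current prices only rise, so the chosen levels are nondecreasing. Let $S_w^j$ be the $j$th set after all additions at level at most $w$. Then $f(i\mid S_w^j)\le p_i/w$ for all $i$ and $j$. For a cheap element $i$ we have the stronger bound
\[
\frac1M\sum_jf(i\mid S^j_w)\le\frac{(1-\eta)p_i}{w}.
\]
Indeed, if its coupon is still unused, then every term satisfies this bound. If the coupon has been used, then one of the $M$ terms is zero. Elements of $H$ have marginal value zero, so~\eqref{eq:sub} yields
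\[
\frac1M\sum_jf(S_w^j)\ge f(O)-\frac{p(O)-p(H)-\eta\,p(C)}{w}.
\]
We use this for $w\ge w_0$. For $w<w_0$ we use $f(S_w^j)\ge f(H)\ge p(H)$.

As in~\eqref{eq:area}, the profit of $S_1^j$ is $\int_0^1f(S_w^j)\,dw-p(H)$, less the value of the coupons used by this set. All coupons together are worth at most $P/4$, an average of at most $\eta\,p(O)/4$ per set. The average profit of the $M$ sets is therefore at least
\begin{align*}
&w_0\,p(H)+\alpha f(O)-\Lambda\bigl(p(O)-p(H)-\eta\,p(C)\bigr)-p(H)-\frac\eta4p(O)\\
&\qquad\ge\alpha f(O)-\Bigl(1+\frac\eta3\Bigr)p(O)+\frac{p(H)+\eta\,p(C)}3\ \ge\ \alpha f(O)-p(O),
\end{align*}
where the last step is~\eqref{eq:H}. Hence one of the sets is an $\alpha$-demand set.
\end{proof}

\subsection{Hardness of Approximating the Optimal Revenue}

We now show that Theorem~\ref{thm:alg} is tight. The instances have two states, binary actions, and a state-independent utility $V$ with $V(\emptyset)=0$. All agents prefer to adopt in one state and prefer not to adopt in the other. They thus belong to the model of~\cite{BB}.

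\begin{theorem}\label{thm:hard}
Let $n\ge2$, and let $L\ge\ln n$ be an integer. For every randomized algorithm that makes at most $e^L$ value queries, there is such an instance with $n$ agents on which its expected revenue is at most
\[
\Bigl(1-\frac1e+10\sqrt{L/n}\Bigr)\OPT.
\]
In particular, for $\eps\ge20\sqrt{\ln n/n}$, the ratio $1-1/e+\eps$ requires more than $e^{\eps^2n/200}$ queries.
\end{theorem}

\noindent
\emph{Proof outline of Theorem~\ref{thm:hard}.}
We hide a partition of the agents into about $\sqrt{n/L}$ equal parts, each of which has full value. The utility depends only on $|S|$ unless $S$ contains $4L$ agents of a single part. It also reaches its maximum at about twice the size of a part, which makes large queries useless. An algorithm that cannot see the partition must settle for the value of a typical set.

\subsubsection{Proof of Theorem~\ref{thm:hard}}

Put $\delta:=\sqrt{L/n}$. We may assume that $\delta<1/(10e)<1/27$, since otherwise the bound is trivial. Define
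\[
k:=\lceil2/\delta\rceil,\qquad s:=\lfloor n/k\rfloor,\qquad r:=4L-1,\qquad m:=s-r.
\]
Then $s/k\le n/k^2\le L/4$. Since $k\le2.04/\delta$, we also have $m\ge0.49L/\delta-4L\ge L/(3\delta)$. The sender's utility will depend only on the first $ks$ agents, and we ignore the others from now on.

For integers $t\ge0$, let
\[
U(t):=\begin{cases}(1-1/m)^t,&t\le s,\\[2pt](1-1/m)^s\max\{0,\ 1-(t-s)/m\},&t>s.\end{cases}
\]
The difference $D(t):=U(t)-U(t+1)$ equals $U(t)/m$ for $t<s$, equals $U(s)/m$ for $s\le t<s+m$, and vanishes afterwards. Thus $U$ and $D$ are nonnegative and nonincreasing, and
\begin{equation}\label{eq:D}
D(t)\ge U(t)/m\qquad\text{for all }t.
\end{equation}
The function $g:=1-U$ is nondecreasing and concave, and $g(t)=1$ for $t\ge s+m$.

Given a partition of the agents into parts $C_1,\dots,C_k$ of size $s$, write $c_j(S):=|S\cap C_j|$ and define
\[
A(S):=\sum_j\min\{c_j(S),r\},\qquad
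W_j(S):=1-\frac{\max\{0,\,c_j(S)-r\}}m,\qquad
V(S):=1-U(A(S))\prod_jW_j(S).
\]

\begin{lemma}\label{lem:V}
The function $V$ is monotone and submodular, takes values in $[0,1]$, and satisfies $V(\emptyset)=0$ and $V(C_j)=1$ for all $j$. If the partition is uniformly random, then every fixed set $S$ satisfies
\[
\Pr\bigl[V(S)\ne g(|S|)\bigr]\le ke^{-4L}.
\]
\end{lemma}

\begin{proof}
The factors $U(A(S))$ and $W_j(S)$ lie in $[0,1]$ and do not increase as $S$ grows. They all equal $1$ at $S=\emptyset$, and $W_j(C_j)=0$. For $i\in C_j\setminus S$,
\[
V(i\mid S)=\prod_{l\ne j}W_l(S)\cdot\begin{cases}D(A(S)),&c_j(S)<r,\\ U(A(S))/m,&c_j(S)\ge r.\end{cases}
\]
Each of the two expressions is nonnegative and nonincreasing in $S$. By~\eqref{eq:D}, the first is at least the second. So $V$ is monotone and submodular.

Call $S$ \emph{balanced} if $c_j(S)\le r$ for all $j$. A balanced set has $V(S)=g(|S|)$. Any $4L$ given agents all belong to $C_j$ with probability at most $k^{-4L}$. So a set of size at most $s+m\le2s$ is unbalanced with probability at most
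\[
k\binom{2s}{4L}k^{-4L}\le k\left(\frac{2es}{4Lk}\right)^{4L}\le k\left(\frac e8\right)^{4L}\le ke^{-4L}.
\]
If $|S|>s+m$, fix a subset of $S$ of size $s+m$. Whenever this subset is balanced, it has value $1$, and then $V(S)=1=g(|S|)$ by monotonicity. The same bound applies.
\end{proof}

Let the states be $\omega_0$ and $\omega_1$, where $\omega_1$ has probability $\gamma:=1/n$. Every agent has utilities
\[
u_i(\omega_0,0)=1,\qquad u_i(\omega_0,1)=u_i(\omega_1,0)=0,\qquad u_i(\omega_1,1)=\frac{1-\gamma}{\gamma k}.
\]
Under any policy, let $x_0$ and $x_1$ be the probabilities that a given agent adopts in the two states. Her constraint in~\eqref{eq:lp} gives $x_0\le x_1/k\le1/k$. The expected number of adopters in state $\omega_0$ is therefore at most $s$.

For every partition, $\OPT=1$. To see this, recommend adoption to everyone in state $\omega_1$, and to a uniformly random part in state $\omega_0$. All agents follow their recommendations, and the sender always receives $1$.

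Now fix the random bits of the algorithm and run it on the monotone submodular utility $V_0(S):=g(|S|)$. This determines at most $e^L$ queries and an output policy. Let $\mu$ be the distribution of the set of adopters under that policy in state $\omega_0$. Neither the queries nor $\mu$ depend on the partition.

Draw the partition at random and run the algorithm on $V$. By Lemma~\ref{lem:V}, it receives the same answers and outputs the same policy, except with probability $e^L\cdot ke^{-4L}$. The lemma also gives $\EE V(S)\le g(|S|)+ke^{-4L}$ for each fixed $S$. Averaged over the partition, the revenue is thus at most
\[
\gamma+(e^L+1)ke^{-4L}+\EE_{S\sim\mu}\,g(|S|)\le2\delta+g(s).
\]
Here we used $k\le n\le e^L$, $1/n\le\delta$, and Jensen's inequality for the linear interpolation of $g$. Finally, $s=(m-1)+4L$, so
\[
1-g(s)=\Bigl(1-\frac1m\Bigr)^{m-1}\Bigl(1-\frac1m\Bigr)^{4L}\ge\frac1e\Bigl(1-\frac{4L}m\Bigr)\ge\frac{1-12\delta}e.
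\]
The average revenue is at most $1-1/e+7\delta$. The same holds after averaging over the random bits, so some partition gives the claimed instance.

For the last statement of the theorem, take $L=\lceil\eps^2n/200\rceil$. Then $\ln n\le L<\eps^2n/100$, and hence $10\sqrt{L/n}<\eps$. \qed

\end{document}
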